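\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\ta}{\tilde{\alpha}}

\begin{document}

\title{Linear recurrence relations in $Q$-systems via powers of a single matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's theorem that the characters of the Kirillov-Reshetikhin (KR) modules $W_m^{(a)}$, $m\geq 0$, obey a linear recurrence relation with simple, explicitly known roots. The $Q$-system shows that these characters are the top left entries of the powers of one matrix, and the limit of the ratio of consecutive characters gives the eigenvalues of that matrix. The argument is the same for all simple Lie algebras and needs no decomposition formula and no computer. It also applies to the nodes of $E_7$ and $E_8$ which the original theorem leaves out.
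\end{abstract}
\maketitle

\section{Introduction}
Let $\mathfrak{g}$ be a complex simple Lie algebra. The characters $Q_m^{(a)}$ of the Kirillov-Reshetikhin (KR) modules of $U_q(\widehat{\mathfrak{g}})$ are governed by the $Q$-system, a family of nonlinear difference equations proposed in \cite{KR} and established in \cite{Na,He}. These equations couple neighboring nodes of the Dynkin diagram. Nevertheless the sequence attached to a single node $a$ obeys a linear recurrence relation in $m$ with constant coefficients.

The general shape of this relation was conjectured by Lee in \cite{Lee1} and proved by him in \cite[Theorem 1.1]{Lee2}, with the exception of one node of $E_7$ and four nodes of $E_8$. He later applied it to limits of normalized characters and to polyhedral formulas \cite{Lee3,Lee4}. The proof in \cite{Lee2} begins with Chari's decomposition of KR modules \cite{Ch}, which is available at some of the nodes. Further nodes are reached from these through the weights of exterior squares in type $E$, through calculations with Weyl group orbits in type $F_4$, and through an explicit solution, checked by computer algebra, in type $G_2$.

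In this paper we treat all nodes at once, in two steps.
\begin{enumerate}[label=(\roman*)]
\item We write down an element $\gamma$, a product of one $2\times 2$ matrix for each node and of a diagram automorphism, such that every $Q_m^{(a)}$ is a matrix entry of a power of $\gamma$. This is the $Q$-system, read as an identity for $2\times2$ determinants.
\item We factor $\gamma^m$ into a lower unitriangular and an upper triangular part. The lower parts converge as $m\to\infty$, and conjugation by their limit makes $\gamma$ triangular, with the limits of $Q^{(a)}_{m+1}/Q^{(a)}_m$ on the diagonal.
\end{enumerate}
The recurrence then expresses that a diagonalizable matrix is killed by any polynomial vanishing at its eigenvalues. All we use about KR modules is the $Q$-system and the convergence of normalized characters (Theorem \ref{thm:NH}).

The model in (i) is not new. The element $\gamma$ lies on Steinberg's cross-section \cite{St}, or on its twisted form \cite{Mo}; twisted Coxeter elements enter the representation theory of $U_q(\widehat{\mathfrak{g}})$ in \cite{FO}. The determinantal identity is that of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ}, and its reading as a $T$-system is found in \cite[Section 5.4]{GLS}. Williams \cite{Wi} identified the simply-laced and twisted $Q$-systems with factorization dynamics on double Bruhat cells. The closest works are those of Francone and Leclerc \cite{FL1,FL2} and of Zeitlin \cite{Ze}. In simply-laced types, the former realize KR modules as principal minors of products of elements of the cross-section, and show by means of cluster algebras and generalized Baxter relations that a discrete Miura transformation computes $q$-characters. The latter reproves this for the fundamental $q$-characters, using screening operators and the Frenkel-Mukhin description of the $q$-character ring, and extends it to all types with the same diagram automorphisms that we use. Propositions \ref{prop:minor} and \ref{prop:triang} below are in essence versions of these results without spectral parameter, so that this theory offers another route to the recurrence. Our contribution is the direct limit argument (ii), which replaces that theory, and the derivation from it of Lee's theorem with its precise set of roots. The idea of (ii) is borrowed from Rutishauser's LR algorithm for eigenvalues \cite{Ru}.

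Section \ref{sec:back} recalls the $Q$-system, folding and principal minors. Section \ref{sec:proof} contains the proof. In Appendix \ref{sec:app} we compare our sets of roots with the tables of \cite{Lee2}.

\subsection*{Notation}
We follow the conventions of \cite{Lee2}. The nodes of the Dynkin diagram of $\mathfrak{g}$ form the set $I=\{1,\dots,r\}$. We write $\alpha_a$ and $\omega_a$ for the simple roots and fundamental weights, $P$ for the weight lattice, $P^+$ for the dominant weights, $W$ for the Weyl group and $\mathcal{O}(\lambda)$ for the $W$-orbit of $\lambda$. Long roots have $(\alpha,\alpha)=2$, and
$$
t_a=2/(\alpha_a,\alpha_a),\qquad C_{ab}=t_a(\alpha_a,\alpha_b),\qquad t=\max_{a\in I}t_a,\qquad d_a=t/t_a .
$$
The relation $\lambda\geq\mu$ means that $\lambda-\mu$ is a non-negative combination of simple roots. The height $\hgt:P\to\mathbb{Q}$ is the additive map with $\hgt(\alpha_a)=1$ for all $a$.

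Let $q\in\mathbb{C}^\times$ have infinite order. For $a\in I$ and $m\geq0$, let $Q_m^{(a)}\in\mathbb{Z}[P]$ be the character of the restriction $\res W_m^{(a)}$ of the KR module to $U_q(\mathfrak{g})$; in particular $Q_0^{(a)}=1$. The symbol $\Delta$ stands for the shift $m\mapsto m-1$. If $\mathcal{L}=\sum_{k=0}^{\ell}c_k\Delta^k$ has degree $\ell$, then $\mathcal{L}[Q_m]=0$ means that $\sum_k c_kQ_{m-k}=0$ for every $m\geq\ell$. The roots of $\mathcal{L}$ are those of $\sum_k c_kx^{\ell-k}$.

\subsection*{Statement of the main theorem}
For $a\in I$, consider the finite set
$$
\Sigma_a=\Bigl\{\lambda\in P\ \Big|\ t_a\omega_a-w(\lambda)\in\sum_{b\in I}\mathbb{Z}_{\geq0}\,t_b\alpha_b\ \text{ for all }w\in W\Bigr\},
$$
and put
\begin{equation}\label{eq:Lambda}
(\Lambda_a,\Lambda_a')=
\begin{cases}
(\Sigma_a,\ \emptyset), & \text{if $t_a=1$},\\
\bigl(\mathcal{O}(\omega_a),\ \Sigma_a\setminus\mathcal{O}(t_a\omega_a)\bigr), & \text{if $t_a>1$}.
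\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
For every simple Lie algebra $\mathfrak{g}$ and every $a\in I$, the sets \eqref{eq:Lambda} have the following properties.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{m1} The operator
$$
\mathcal{L}_a=\prod_{\lambda\in\Lambda_a}(1-e^{\lambda}\Delta)\prod_{\lambda\in\Lambda_a'}(1-e^{\lambda}\Delta^{t_a})
$$
satisfies $\mathcal{L}_a[Q_m^{(a)}]=0$.
\item\label{m2} Both sets are stable under $W$.
\item\label{m3} $t_a\Lambda_a\cap\Lambda_a'=\emptyset$, so the roots of $\mathcal{L}_a$ are simple.
\item\label{m4} $\omega_a\in\Lambda_a$.
\item\label{m5} $\omega_a\geq\lambda$ for all $\lambda\in\Lambda_a$.
\item\label{m6} $t_a\omega_a\geq\lambda$ for all $\lambda\in\Lambda_a'$.
\end{enumerate}
\end{theorem}

\begin{remark}
The set $\Sigma_a$ consists of the weights of the $a$-th fundamental representation of the Langlands dual of $\mathfrak{g}$. The sets \eqref{eq:Lambda} are those tabulated in \cite[Appendix B]{Lee2}, once a misprint in type $C_r$ is corrected; see Appendix \ref{sec:app}. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{Lee2}. It holds in addition for $a=4$ in type $E_7$ and for $a=3,4,5,8$ in type $E_8$.
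\end{remark}

\begin{example}
The whole proof can be seen in type $A_1$. With $y=e^{\omega_1}$ we have
$$
\gamma=\begin{pmatrix}Q_1&-1\\1&0\end{pmatrix},\qquad
\gamma^m\in\begin{pmatrix}1&0\\Q_{m-1}/Q_m&1\end{pmatrix}\begin{pmatrix}Q_m&*\\0&Q_m^{-1}\end{pmatrix}.
$$
The lower factors tend to $u=\left(\begin{smallmatrix}1&0\\y^{-1}&1\end{smallmatrix}\right)$, and $u^{-1}\gamma u$ is upper triangular with diagonal $(y,y^{-1})$. Hence $(1-y\Delta)(1-y^{-1}\Delta)[Q_m]=0$.
\end{example}

\section{Background}\label{sec:back}
\subsection{The $Q$-system and its asymptotics}
The following is due to Nakajima \cite{Na} in simply-laced types and to Hernandez \cite[Theorem 3.3]{He} in general.

\begin{theorem}\label{thm:NH}
For $a\in I$ and $m\geq1$,
\begin{equation}\label{eq:Q}
(Q_m^{(a)})^2-Q_{m+1}^{(a)}Q_{m-1}^{(a)}=\prod_{b:\,C_{ab}<0}\ \prod_{k=0}^{-C_{ab}-1}Q^{(b)}_{\lfloor (C_{ba}m-k)/C_{ab}\rfloor}.
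\end{equation}
Moreover the normalized characters $e^{-m\omega_a}Q_m^{(a)}$, which are polynomials in $e^{-\alpha_1},\dots,e^{-\alpha_r}$ with constant term $1$, converge in $\mathbb{Z}[[e^{-\alpha_1},\dots,e^{-\alpha_r}]]$ as $m\to\infty$.
\end{theorem}

For $0\neq f\in\mathbb{C}[P]$, let $\deg f$ be the largest height of a weight occurring in $f$. Then $|f|=2^{\deg f}$ defines a non-archimedean absolute value on the fraction field of $\mathbb{C}[P]$. We work over the completion $K$ of this field. The normalized characters have absolute value $1$, and the differences of consecutive ones tend to $0$ in $K$. Therefore
\begin{equation}\label{eq:asym}
\deg Q_m^{(a)}=m\hgt(\omega_a),\qquad \lim_{m\to\infty}Q_{m+1}^{(a)}/Q_m^{(a)}=e^{\omega_a}.
\end{equation}

\subsection{Folding}\label{sec:fold}
If $\mathfrak{g}$ is simply-laced, let $\tilde I=I$ and $\sigma=1$; the folding below is then trivial. If $\mathfrak{g}$ has type $B_r$, $C_r$, $F_4$ or $G_2$, let $\tilde I$ be the Dynkin diagram of type $A_{2r-1}$, $D_{r+1}$, $E_6$ or $D_4$ respectively, with its automorphism $\sigma$ of order $t$. We write $i\sim j$ for adjacency in $\tilde I$. The nodes $a\in I$ are identified with the $\sigma$-orbits in $\tilde I$ in the usual way: the orbit $a$ has $d_a$ elements, no two of them adjacent, and for $b\neq a$ each $i\in a$ has exactly $-C_{ab}$ neighbors in $b$.

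Let $G$ be the group of $K$-points of the split simply connected group with diagram $\tilde I$. Fix a pinning, with Borel subgroup $B=TU$, opposite unipotent subgroup $U^-$ and homomorphisms $\phi_i:SL_2(K)\to G$. Then $\sigma$ acts on $G$ by $\sigma\circ\phi_i=\phi_{\sigma(i)}$, and we form $G\rtimes\langle\sigma\rangle$. The weights of $G$, which we regard as characters of $B$, form a lattice $\tilde P$ with fundamental weights $\tw_i$ and simple roots $\ta_i=2\tw_i-\sum_{j\sim i}\tw_j$. Let $V_i$ be the irreducible representation with highest weight $\tw_i$, and $v_i$ a highest weight vector. For $i\in a$, it extends to $G\rtimes\langle\sigma^{d_a}\rangle$, with $\sigma^{d_a}$ fixing $v_i$.

We identify $P$ with the $\sigma$-fixed part of $\tilde P$ by $\omega_a=\sum_{i\in a}\tw_i$. Then $\alpha_a=\sum_{i\in a}\ta_i$. The map $N=1+\sigma+\dots+\sigma^{t-1}:\tilde P\to P$ satisfies
\begin{equation}\label{eq:N}
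N\tw_i=t_a\omega_a,\qquad N\ta_i=t_a\alpha_a\qquad(i\in a).
\end{equation}
The element $\prod_{i\in a}\phi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, whose factors commute, is fixed by $\sigma$ and acts on $P$ as the simple reflection at $a$. So each $w\in W$ is induced by a $\sigma$-fixed element $\dot w\in G$ normalizing $T$, and $N(\dot w\mu)=w(N\mu)$ for $\mu\in\tilde P$.

\begin{lemma}\label{lem:weights}
Let $i\in a$ and let $\mu$ be a weight of $V_i$. Then $N\mu\in\Sigma_a$. If $N\mu=w(t_a\omega_a)$ with $w\in W$, then $\mu=\dot w\tw_i$.
\end{lemma}
\begin{proof}
For any $w\in W$, the weight $\dot w^{-1}\mu$ of $V_i$ equals $\tw_i-\sum_jn_j\ta_j$ with $n_j\in\mathbb{Z}_{\geq0}$. Applying $N$ gives $t_a\omega_a-w^{-1}(N\mu)=\sum_jn_jN\ta_j$. By \eqref{eq:N}, this lies in $\sum_b\mathbb{Z}_{\geq0}t_b\alpha_b$, and it vanishes only if all $n_j$ do.
\end{proof}

\subsection{Principal minors}
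Let $D_i(g)$ be the coefficient of $v_i$ in $gv_i$, taken in a basis of weight vectors of $V_i$. Note that $D_i(ugh)=D_i(g)\tw_i(h)$ for $u\in U^-$ and $h\in B$. The next lemma is standard, its second part being a form of \cite[Theorem 1.17]{FZ}. We include the proof.

\begin{lemma}\label{lem:minor}
Let $g\in G$, $c\in K$ and $z=\phi_i(Z)$, where $Z=\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$. Then $D_j(zg)=D_j(gz)=D_j(g)$ for $j\neq i$. Moreover $D_i(z)=c$ and
\begin{equation}\label{eq:FZ}
D_i(zg)D_i(gz)-D_i(zgz)D_i(g)=\prod_{j\sim i}D_j(g).
\end{equation}
\end{lemma}
\begin{proof}
For $j\neq i$, the group $\phi_i(SL_2)$ fixes $v_j$ and preserves the sum of the other weight spaces of $V_j$. This gives the first assertion.

In $V_i$, the weight spaces of $\tw_i$ and $\tw_i-\ta_i$ are lines. They form the standard representation of $\phi_i(SL_2)$, with standard basis $v_i,v_i'$, and the other weight spaces form a stable complement. Let $M=(M_{kl})$ be the $2\times2$ diagonal block of $g$ on $v_i,v_i'$. The blocks of $zg$, $gz$ and $zgz$ are $ZM$, $MZ$ and $ZMZ$. So $D_i(z)=c$, and the left side of \eqref{eq:FZ} is
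$$
(cM_{11}-M_{21})(cM_{11}+M_{12})-(c^2M_{11}+cM_{12}-cM_{21}-M_{22})M_{11}=\det M.
$$
Now $\det M$ is the coefficient of $v_i\wedge v_i'$ in $g(v_i\wedge v_i')$, and $v_i\wedge v_i'$ is a highest weight vector of weight $2\tw_i-\ta_i=\sum_{j\sim i}\tw_j$. Hence $\det M=\prod_{j\sim i}D_j(g)$ on the Zariski dense set $U^-B$, and so on $G$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Properties \ref{m2}--\ref{m6} can be read off from \eqref{eq:Lambda}. Indeed, $\Sigma_a$ is $W$-stable, its elements are $\leq t_a\omega_a$, and it contains $t_a\omega_a=N\tw_i$ for $i\in a$ by Lemma \ref{lem:weights}. It remains to prove \ref{m1}.

\subsection{Characters as matrix entries}
Choose a node $i_a$ in each orbit $a=1,\dots,r$, and continue $i_1,\dots,i_r$ to an infinite word by the rule $i_{k+r}=\sigma(i_k)$. The letters from the orbit $b$ stand at every $r$-th place and run cyclically through $b$. Thus a given $j\in b$ recurs with period $rd_b$. Define
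$$
z_i=\phi_i\begin{pmatrix}Q_1^{(a)}&-1\\1&0\end{pmatrix}\quad(i\in a),\qquad
g_k=z_{i_1}\cdots z_{i_k},\qquad \gamma=g_r\sigma .
$$
Since $\sigma(z_i)=z_{\sigma(i)}$, we have $g_{k+r}=g_r\sigma(g_k)$ and $\gamma^n=g_{nr}\sigma^n$.

\begin{proposition}\label{prop:minor}
If $i\in a$ occurs exactly $n$ times in the segment $(i_k,\dots,i_l)$, then $D_i(z_{i_k}\cdots z_{i_l})=Q_n^{(a)}$.
\end{proposition}
\begin{proof}
We argue by induction on the length of the segment, for all $i$ together. The empty segment gives $1=Q_0^{(a)}$. By Lemma \ref{lem:minor} we may remove a first or last letter different from $i$, and the segment $(i)$ gives $Q_1^{(a)}$. So suppose that the product is $z_igz_i$, and $n=m+1$ with $m\geq1$. By induction and \eqref{eq:FZ},
$$
(Q_m^{(a)})^2-D_i(z_igz_i)\,Q_{m-1}^{(a)}=\prod_{j\sim i}D_j(g).
$$
As $Q_{m-1}^{(a)}\neq0$, it suffices to see that the right side agrees with that of \eqref{eq:Q}.

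The two ends of the segment are $md_ar$ places apart. Hence $g$ contains exactly $md_a$ letters from each orbit $b$ with $C_{ab}<0$. If $d_b$ divides $d_a$, then $C_{ab}=-1$, and the only neighbor of $i$ in $b$ occurs $md_a/d_b=C_{ba}m/C_{ab}$ times. Otherwise $d_a=-C_{ba}=1$ and $d_b=-C_{ab}=t$. Then all $t$ nodes of $b$ are neighbors of $i$, and their numbers of occurrences are $\lfloor(m+s)/t\rfloor$ for $s=0,\dots,t-1$, in some order. In both cases the induction hypothesis turns the $D_j(g)$ with $j\in b$, $j\sim i$, into the factors of \eqref{eq:Q} belonging to $b$.
\end{proof}

\subsection{Triangular form}
\begin{proposition}\label{prop:triang}
There are $u\in U^-$ and $h\in B$ such that $u^{-1}\gamma u=h\sigma$ and $\lambda(h)=e^{\lambda}$ for all $\lambda\in P$.
\end{proposition}
\begin{proof}
Put $x_i^-(p)=\phi_i\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$. Starting from $u_0=h_0=1$, we construct factorizations
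$$
g_k=u_kh_k,\qquad u_k=x^-_{i_1}(p_1)\cdots x^-_{i_k}(p_k),\qquad h_k\in B .
$$
Assume this done for $k-1$, and let $i=i_k$. The element $h_{k-1}z_i$ belongs to the parabolic subgroup $\phi_i(SL_2)B$, say $h_{k-1}z_i=\phi_i(A)h'$. We have $A_{11}\tw_i(h')=D_i(g_k)$, which is non-zero by Proposition \ref{prop:minor}. So $A_{11}\neq0$, and $h_{k-1}z_i=x_i^-(p_k)h_k$ for some $p_k\in K$ and $h_k\in B$, as required. Applying this last equation to $v_i$ and comparing the coefficients of $v_i'$, we get
\begin{equation}\label{eq:p}
p_k=\frac{(\tw_i-\ta_i)(h_{k-1})}{\tw_i(h_k)} .
\end{equation}

A node $j\in b$ occurs $kt_b/(rt)+O(1)$ times among $i_1,\dots,i_k$, and $\tw_j(h_k)=D_j(g_k)$. By Proposition \ref{prop:minor}, \eqref{eq:asym} and \eqref{eq:N},
$$
\deg\mu(h_k)=\frac{k}{rt}\hgt(N\mu)+O(1)\qquad(k\to\infty)
$$
for $\mu=\tw_j$, and therefore for each fixed $\mu\in\tilde P$. Now \eqref{eq:p} gives $\deg p_k=-\frac{k}{rt}\hgt(N\ta_{i_k})+O(1)$, where $\hgt(N\ta_{i_k})\geq1$. Thus $p_k\to0$. Over a complete non-archimedean field, a product of matrices converges as soon as its factors tend to $1$. Hence $u_k$ converges to some $u\in U^-$.

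The relation $g_{k+r}=g_r\sigma(g_k)$ can be written as
$$
u_{k+r}^{-1}\,g_r\,\sigma(u_k)=h_{k+r}\,\sigma(h_k)^{-1}\in B.
$$
Letting $k\to\infty$, we see that $h:=u^{-1}g_r\sigma(u)$ lies in $B$, and $u^{-1}\gamma u=h\sigma$. Finally, as $\omega_a$ is fixed by $\sigma$,
$$
\omega_a(h)=\lim_{k\to\infty}\frac{\omega_a(h_{k+r})}{\omega_a(h_k)}
=\lim_{k\to\infty}\prod_{j\in a}\frac{D_j(g_{k+r})}{D_j(g_k)}
=\lim_{m\to\infty}\frac{Q_{m+1}^{(a)}}{Q_m^{(a)}}=e^{\omega_a}.
$$
The third equality holds because exactly one of $i_{k+1},\dots,i_{k+r}$ lies in $a$, and the fourth is \eqref{eq:asym}.
\end{proof}

\subsection{The recurrence}
\begin{proof}[Proof of Theorem \ref{thm:main} \ref{m1}]
Fix $i\in a$, and let $X$ be the operator by which $\gamma^{d_a}$ acts on $V_i$. We have $X^mv_i=g_{md_ar}v_i$, and $i$ occurs $m$ times among the first $md_ar$ letters. By Proposition \ref{prop:minor},
\begin{equation}\label{eq:entry}
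Q_m^{(a)}=\text{the coefficient of $v_i$ in }X^mv_i\qquad(m\geq0).
\end{equation}
It is therefore enough to show that $X$ is annihilated by
$$
F(x)=\prod_{\lambda\in\Lambda_a}(x-e^{\lambda})\prod_{\lambda\in\Lambda'_a}(x^{t_a}-e^{\lambda}).
$$
Indeed, if $\ell$ is the degree of $F$ and $m\geq\ell$, the coefficient of $v_i$ in $X^{m-\ell}F(X)v_i$ is $\mathcal{L}_a[Q_m^{(a)}]$.

By Proposition \ref{prop:triang}, $\gamma^t$ is conjugate to $\hat h=h\,\sigma(h)\cdots\sigma^{t-1}(h)\in B$, and $\mu(\hat h)=(N\mu)(h)=e^{N\mu}$ for all $\mu\in\tilde P$. No positive root of $G$ is killed by $N$, so $\mathrm{Ad}(\hat h)$ fixes no non-zero vector of $\mathrm{Lie}\,U$. The logarithm of the unipotent part of $\hat h$ is a fixed vector in $\mathrm{Lie}\,U$, whence $\hat h$ is semisimple. Since $X^{t_a}$ is the action of $\gamma^t$, the invertible operator $X$ is diagonalizable over $\overline{K}$. By Lemma \ref{lem:weights}, each of its eigenvalues $\xi$ satisfies $\xi^{t_a}=e^{\lambda}$ for some $\lambda\in\Sigma_a$.

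We must check that $F(\xi)=0$. This is clear unless $t_a>1$ and $\lambda=w(t_a\omega_a)$ for some $w\in W$. In that case $t_a=t$, $d_a=1$ and $\tw_i=\omega_a$. Let $h_T$ be the component of $h$ in $T$. Grade $V_i$ by the number of simple roots subtracted from $\tw_i$. Then $h\sigma$ is block triangular with diagonal part $h_T\sigma$, so $\xi$ is an eigenvalue of $h_T\sigma$. As $(h_T\sigma)^t$ acts on the weight space of $\mu$ by $e^{N\mu}$, Lemma \ref{lem:weights} shows that a corresponding eigenvector is a multiple of $\dot wv_i$. This vector is fixed by $\sigma$ and has weight $w(\omega_a)\in P$. Hence $\xi=e^{w(\omega_a)}$, which is a root of $F$.
\end{proof}

\subsection{Some remarks}
The proof accounts for the two kinds of factors in $\mathcal{L}_a$. At a long node the relevant operator is $\gamma^t$, which lies in $G$ and has eigenvalues $e^{N\mu}$. At a short node it is $\gamma$ itself. Its eigenvalues are $t$-th roots of the $e^{N\mu}$, and on the extremal vectors $\dot wv_i$ only one of these roots occurs.

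Some input besides \eqref{eq:Q} cannot be avoided. The $Q$-system has a solution for generic values of the $Q_1^{(a)}$, and the roots of the recurrence depend on these values. In our argument it is \eqref{eq:asym} that singles out the KR characters.

\appendix
\section{Description of $\Lambda_a$ and $\Lambda_a'$}\label{sec:app}
The vectors $t_b\alpha_b$ form a base of the dual root system, whose fundamental weights are the $t_b\omega_b$. By \cite[Proposition 21.3]{Hu}, $\Sigma_a$ is the set of weights of the irreducible representation of the dual Lie algebra with highest weight $t_a\omega_a$. In simply-laced types we thus have $\Lambda_a'=\emptyset$, and $\Lambda_a$ is the set of weights of the irreducible $\mathfrak{g}$-module $L(\omega_a)$, as in \cite{Lee2}.

In the other types, take the standard lists of dominant weights of the fundamental representations (see \cite[Appendix A]{Lee2}). Passing to the dual interchanges $B_r$ and $C_r$ and reverses the numbering for $F_4$ and $G_2$. Replacing each $\omega_b$ by $t_b\omega_b$ then gives the following table, in which $\omega_0=0$.
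$$
\begin{array}{c|c|l|l}
\mathfrak{g} & a & \Lambda_a\cap P^+ & \Lambda_a'\cap P^+\\ \hline
B_r & a<r & \omega_a,\omega_{a-2},\omega_{a-4},\dots & \emptyset\\
 & r & \omega_r & \omega_{r-2},\omega_{r-4},\dots\\ \hline
C_r & a<r & \omega_a & 0,2\omega_1,\dots,2\omega_{a-1}\\
 & r & \omega_r & \emptyset\\ \hline
F_4 & 1 & 0,\omega_1 & \emptyset\\
 & 2 & 0,\omega_1,\omega_2,2\omega_4 & \emptyset\\
 & 3 & \omega_3 & 0,\omega_1,2\omega_1,\omega_2,2\omega_4,\omega_1+2\omega_4\\
 & 4 & \omega_4 & 0,\omega_1\\ \hline
G_2 & 1 & 0,\omega_1 & \emptyset\\
 & 2 & \omega_2 & 0,\omega_1
\end{array}
$$

This coincides with \cite[Appendix B]{Lee2}, except that in type $C_r$ the arXiv version has $\omega_1,\dots,\omega_{a-1}$ where we have $2\omega_1,\dots,2\omega_{a-1}$. The same factor $2$ is missing from the decomposition quoted in Section 2.3 of that paper.

The correction is necessary. Take type $C_r$ with $r\geq3$. Since $\res W_m^{(1)}=\bigoplus_{0\leq k\leq m/2}L((m-2k)\omega_1)$ by \cite{Ch}, and $L(n\omega_1)$ is the $n$-th symmetric power of $L(\omega_1)$, we have
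$$
\sum_{m\geq0}Q_m^{(1)}x^m=\frac{1}{(1-x^2)\prod_{\lambda\in\mathcal{O}(\omega_1)}(1-e^{\lambda}x)} .
$$
So $Q_m^{(1)}=\sum_\xi c_\xi\xi^m$ with all $c_\xi\neq0$, where $\xi$ runs over $\pm1$ and the $e^\lambda$ with $\lambda\in\mathcal{O}(\omega_1)$. In $Q_m^{(2)}=(Q_m^{(1)})^2-Q_{m+1}^{(1)}Q_{m-1}^{(1)}$, the term $e^{m\omega_1}$ then has the non-zero coefficient $c_1c_{e^{\omega_1}}(2-e^{\omega_1}-e^{-\omega_1})$. Hence $e^{\omega_1}$ is a root of every operator annihilating $Q_m^{(2)}$, and this requires $2\omega_1\in\Lambda_2'$.

\end{document}
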